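\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Gc}{\mathcal G}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\trel}{t_{\rm rel}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\TV}{{\rm TV}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Cutoff for the output of product replacement]{Cutoff for the output of product replacement on arbitrary finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how long the product replacement algorithm has to run before its output is uniform. Let $G$ be any finite group with $\log|G|=n^{o(1)}$. Started from any generating $n$-tuple, the algorithm needs $n\log\trel$ steps, up to a factor $1+o(1)$ and an error $o(n\log n)$, where $\trel$ is the relaxation time of the random walk on $G$ driven by that tuple. From the worst starting tuple, blocks of outputs have a total-variation cutoff at time $n\log n+2n\log\diam(G)$. For groups of large diameter, such as cyclic groups of superpolynomial order, the whole chain has a cutoff at the same time. No assumption is made on the structure of $G$.
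\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a non-trivial finite group. A \emph{configuration} is a map $\s:[n]\to G$, and the elements of $[n]=\{1,\dots,n\}$ are its \emph{sites}. A step of the \emph{product replacement chain} $(\s_t)_{t\ge0}$ picks two distinct sites, a \emph{target} $i$ and a \emph{partner} $j$, together with a sign, all uniformly at random. It then multiplies $\s(i)$ on the right by $\s(j)^{\pm1}$. The chain preserves the set $\Sc$ of configurations whose values generate $G$, and the uniform measure $\pi$ on $\Sc$ is stationary.

The algorithm of Celler, Leedham-Green, Murray, Niemeyer and O'Brien \cite{Celler} runs this chain and returns the value at a random site. It is the standard source of random group elements in computation. The basic question about it is how many steps are needed for this output to be nearly uniform.

The usual approach is to bound the mixing time of the whole chain. Diaconis and Saloff-Coste \cite{DSC} obtained $O_G(n^2\log n)$, and Pak \cite{Pak} obtained a polynomial bound when $n$ is at least of order $\log|G|\log\log|G|$. Lubotzky and Pak \cite{LP} related the spectral gap to property (T) for ${\rm Aut}(F_n)$. The estimates of Kaluba, Kielak and Nowak \cite{KKN} then give mixing in $O(n^2\log|G|)$ steps on each component, for the version with both left and right multiplications. For a \emph{fixed} group, Peres, Tanaka and Zhai \cite{PTZ} proved a cutoff at time $\frac32n\log n$, following the case $G=\Z/2$ of Ben-Hamou and Peres \cite{BHP}. Modified algorithms were analyzed by Cooperman \cite{Cooperman}, Dixon \cite{Dixon} and Leedham-Green \cite{LG}.

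In applications $G$ is enormous, so one wants to know how the running time depends on $G$. We find this dependence, with the exact leading constant, for the unmodified algorithm and for every starting configuration. It turns out not to be governed by $|G|$.

For $\s\in\Sc$, consider the continuous-time random walk on $G$ that multiplies, at rate one, by $\s(i)^{\pm1}$ with a uniform site and sign. Let $\lambda(\s)$ be its spectral gap and $\trel(\s):=1/\lambda(\s)$. For $1\le k\le n$, let $d^{(k)}_\s(t)$ be the total variation distance between the uniform measure on $G^k$ and the law of $(\s_t(i_1),\dots,\s_t(i_k))$, where $\s_0=\s$ and $i_1,\dots,i_k$ are uniformly random distinct sites.

\begin{theorem}\label{Thm:main}
Let $G=G_n$ be non-trivial finite groups with $\log|G|=n^{o(1)}$. For every $\e>0$ and $k=n^{o(1)}$, uniformly over $\s\in\Sc$,
\begin{equation}\label{Eq:UB}
d^{(k)}_\s(t)\to0\qquad\text{for } t\ge(1+\e)\,n\log\trel(\s)+\e n\log n .
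\end{equation}
Conversely, for all large $n$, all $\s\in\Sc$, $k\le n$ and $\beta>0$,
\begin{equation}\label{Eq:LB}
d^{(k)}_\s(t)\ge\max\Big\{1-5e^{-\beta}-\frac4k,\ \frac12-2e^{-\beta}\Big\}
\quad\text{for } t\le n\log\trel(\s)-\beta n .
\end{equation}
\end{theorem}

So product replacement takes the logarithm of the relaxation time of the random walk. The value $\frac12$ in \eqref{Eq:LB} is optimal for $k=1$, as $G=\Z/2$ shows. An equivalent form of the hypothesis is that, for a given accuracy $\e$, it suffices to have $n\ge C_\e$ and $n\ge(\log|G|)^{C_\e}$.

The worst case has a purely combinatorial description. Let $\diam(G)$ be the largest diameter of a connected undirected Cayley graph of $G$.

\begin{corollary}\label{Cor:cutoff}
Suppose that $\log|G|=n^{o(1)}$, $k\to\infty$ and $k=n^{o(1)}$. Put
\[ T:=n\log n+2n\log\diam(G). \]
Then for every $\e\in(0,1)$,
\[ \max_{\s\in\Sc}d_\s^{(k)}(\lceil(1+\e)T\rceil)\to0\qquad\text{and}\qquad\max_{\s\in\Sc}d_\s^{(k)}(\lfloor(1-\e)T\rfloor)\to1 .\]
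\end{corollary}

The output can become uniform long before the chain mixes. A step has fewer than $2n^2$ outcomes, so the whole chain needs at least of order $n\log|G|/\log n$ steps. For the symmetric group $S_m$ we have $\log|G|\sim m\log m$, while $\log\diam(G)=O(\log^4m\,\log\log m)$ by \cite{HS}.

When the diameter is large, the two times agree. Write $d_\s(t):=\|\Pr_\s(\s_t\in\cdot\,)-\pi\|_\TV$ and $\Lambda:=\max\{\log|G|,\log n\}$.

\begin{theorem}\label{Thm:whole}
Suppose that $\log|G|=n^{o(1)}$, and put
\[ R_n:=\sqrt{\Lambda\log n}+\frac{\Lambda\log\Lambda}{\log n}. \]
There is an absolute constant $C$ such that for every $\e>0$, uniformly over $\s\in\Sc$,
\[ d_\s(t)\to0\qquad\text{for } t\ge(1+\e)\,n\log\trel(\s)+CnR_n .\]
If $\log\diam(G)/R_n\to\infty$, then the product replacement chain has a total-variation cutoff at time $2n\log\diam(G)$. This is the case whenever $|G|=n^{\omega(1)}$ and $\diam(G)\ge|G|^c$ for a fixed $c>0$.
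\end{theorem}

For instance, the chain on $\Z/q$ has a cutoff at $2n\log q$ when $\log n\ll\log q=n^{o(1)}$.

These results have two limitations. They do not cover $n$ bounded or of order $\log|G|$. Some lower bound on $n$ is necessary, since Babai and Pak \cite{BP} showed that the output can be far from uniform even at stationarity. Also, we do not prove cutoff for the whole chain on growing groups of small diameter.

\subsection{A connection to random matrices}

For $G=(\Z/q)^m$ with $q$ prime and $m<n$, the chain records $m$ columns of a product of random elementary matrices in $SL_n(\Z/q)$. This walk underlies the authentication protocol of Sotiraki discussed in \cite{PTZ}. Recent work bounds the mixing time of the whole matrix \cite{BH,BHO} and of its first columns \cite{PS}, and studies sets of entries for a related walk over large fields \cite{BJN}.

Starting from the identity matrix, $\trel=n/(1-\cos(2\pi/q))$. Theorem \ref{Thm:main} therefore gives a sharp threshold. If $\log q$ and $m$ are $n^{o(1)}$ and $m\to\infty$, a random $m\times m$ submatrix becomes uniform at time $(1+o(1))(n\log n+2n\log q)$.

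\subsection{Outline of proof}

We follow the Laplacian $\Delta_t$ of the Cayley graph defined by $\s_t$. Its small eigenvalues should grow by a factor $e$ in every $n$ steps, and the proof has three parts.
\begin{itemize}
\item \emph{Spreading.} A value that is initially rare influences a number of sites that grows like $e^{t/n}$. This holds simultaneously for every way of measuring length in $G$.
\item \emph{Doubling.} The small eigenvalues of $\Delta_t$ keep growing at this rate until the Cayley graph is an expander.
\item \emph{Sampling.} Shortly afterwards, each output is a long product of nearly independent generators of an expander, and so it is nearly uniform.
\end{itemize}

The difficulty is in the second part. The Fourier transform of the configuration approximately solves a differential equation, which already appears in \cite{PTZ}. But matrix concentration gives this only up to an additive error $n^{-1/3}$, whereas the eigenvalues we need to follow may be as small as $1/(n|G|^2)$.

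Our main observation is that the additive error can be removed. The approximate inequality holds in \emph{every} representation of $G$. Given a vector that is moved very little, we pass to a Gaussian representation in which its displacements are magnified to order one, and there the error is harmless. This recovers the contribution of typical displacements. An inequality of Hoffmann-J{\o}rgensen \cite{HJ} shows that the only other contribution comes from single rare jumps, and these are controlled by the spreading estimate.

Several tools are borrowed. The Gaussian representation is Schoenberg's construction, familiar from the theory of property (T). The union bound over length functions uses the cubes of Babai and Szemer\'edi \cite{BS}, which also underlie \cite{Cooperman,Dixon}. The proof of Theorem \ref{Thm:whole} adds an entropy argument, in which correlations are reduced by conditioning on random sites as in \cite{RT}. Property (T) itself is not used.

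\subsection{Organization of the paper}

Section \ref{Sec:UB} states the key lemmas and deduces \eqref{Eq:UB} from them. The lemmas on doubling and on spreading are proved in Sections \ref{Sec:doubling} and \ref{Sec:spreading}. Section \ref{Sec:whole} treats the whole configuration. Section \ref{Sec:LB} proves \eqref{Eq:LB} and the two cutoff statements.

\subsection{Notation}

We put $L:=\log n$. Throughout, $\Lambda=n^{o(1)}$ and $n$ is large. The letters $c,C$ denote positive absolute constants, and all estimates are uniform in the starting configuration.

Let $\rho$ be the left regular representation on $\ell^2(G)$, and let $\|\cdot\|_0$ be the operator norm on the functions of mean zero. Set
\[ M_t:=\frac1n\sum_{i=1}^n\rho(\s_t(i)),\qquad\Delta_t:=I-\frac{M_t+M_t^*}2 .\]
Then $0\preceq\Delta_t\preceq2$, and $\lambda(\s_t)$ is the smallest eigenvalue of $\Delta_t$ on functions of mean zero. We also regard $\Delta_t$ as an element of the group algebra. An inequality between such elements that holds in $\ell^2(G)$ holds in every unitary representation.

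\section{Proof of Theorem \ref{Thm:main} (\ref{Eq:UB})}\label{Sec:UB}

Fix $\delta\in(0,1/30]$ and put $w:=\lfloor\delta nL\rfloor$.

A \emph{length function} is a map $|\cdot|:G\to[0,\infty)$ with $|1|=0$, $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. Every $v\in\ell^2(G)$ defines one by $|g|:=\|\rho(g)v-v\|$, and then
\begin{equation}\label{Eq:energy}
\ip{\Delta_tv}{v}=\frac1{2n}\sum_i|\s_t(i)|^2 .
\end{equation}
If $v$ has mean zero, then $|g|^2$ has average $2\|v\|^2$ over $G$. Since also $|g|\le\diam(G)\max_i|\s(i)|$ for $\s\in\Sc$, we obtain
\begin{equation}\label{Eq:trel}
\trel(\s)\le n\diam(G)^2,\qquad\text{and in particular}\qquad\log\trel(\s)\le3\Lambda .
\end{equation}

For $y>0$, the function $g\mapsto e^{-|g|^2/y^2}$ is positive definite, because the Gaussian kernel on a Hilbert space is. So it equals $\ip{g\xi}{\xi}$ for a unit vector $\xi$ in some unitary representation. We call $\xi$ the \emph{Gaussian vector of $v$ at scale $y$}. It satisfies
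\begin{equation}\label{Eq:gauss}
\ip{\Delta_t\xi}{\xi}=\frac1n\sum_i\big(1-e^{-|\s_t(i)|^2/y^2}\big)\le\frac{2}{y^2}\ip{\Delta_tv}{v}.
\end{equation}

\subsection{The spreading period}

Given a length function, let
\[ Z_t(x):=\#\{i:|\s_t(i)|>x\}. \]
The following lemma is proved in Section \ref{Sec:spreading}.

\begin{lemma}\label{Lem:spread}
Let $Q:=\Lambda^{105}$. With probability $1-o(1)$, for every length function, every $x>0$ and every $t\in[w,2nL]$, at least one of the following holds:
\begin{enumerate}
\item[(i)] $Z_s(x/Q)\ge\delta n/7$ for some $s\le t$;
\item[(ii)] $Z_t(x/Q)\ge e^{(1-\delta)t/n}Z_0(x)/Q$.
\end{enumerate}
\end{lemma}

\subsection{The doubling period}

For $u,x\ge0$ and $\ell>0$, define
\[ f_u(x):=\frac{e^ux}{1+(e^u-1)x},\qquad\psi_\ell(x):=\frac{\ell x}{1+\ell x}. \]
The next two lemmas are proved in Section \ref{Sec:doubling}. The first describes the evolution over a window, up to an additive error.

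\begin{lemma}\label{Lem:window}
There is an event $\Gc$ of probability at least $1-\exp(-n^{1/20})$ on which the following holds for all $0\le s\le t\le n^2$ with $u:=(t-s)/n\le L/30$:
\begin{equation}\label{Eq:window}
\Delta_t\succeq L^{-2}f_u(\Delta_s)-n^{-1/3}.
\end{equation}
Moreover, if $\lambda(\s_s)\ge\gamma$ with $0<\gamma\le1$, then
\begin{equation}\label{Eq:window2}
\lambda(\s_t)\ge\gamma-n^{-1/3},\qquad\|M_t\|_0\le\frac1{1+(e^u-1)\gamma}+n^{-1/3}.
\end{equation}
\end{lemma}

The second lemma is deterministic. It removes the additive error.

\begin{lemma}\label{Lem:remove}
Suppose that $\ell\ge1$ and $\Delta_t\succeq L^{-3}\psi_\ell(\Delta_0)-n^{-1/3}$. Let $v\in\ell^2(G)$ and, using the length function of $v$, put
\[ B:=\sup_{x>0}\ x^2\min\{1,\ell Z_0(x)/n\}. \]
Then
\[ \ip{\psi_\ell(\Delta_0)v}{v}\le CL^3\ip{\Delta_tv}{v}+CLB .\]
If $\ell\ge n$, the last term may be omitted.
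\end{lemma}

We record that expansion, once reached, improves and persists.

\begin{lemma}\label{Lem:persist}
On $\Gc$, if $\lambda(\s_s)\ge n^{-\delta/4}$, then $\|M_t\|_0\le n^{-\delta/2}$ for all $t\in[s+w,n^2]$.
\end{lemma}

\begin{proof}
Put $\gamma:=n^{-\delta/4}/2$. By \eqref{Eq:window2}, we have $\lambda(\s_r)\ge\gamma$ for $s\le r\le s+w$. Also by \eqref{Eq:window2}, $\lambda(\s_r)\ge\gamma$ implies $\|M_{r+w}\|_0\le n^{-\delta/2}$, and hence $\lambda(\s_{r+w})\ge\gamma$. The claim follows by induction.
\end{proof}

Together these lemmas show when the Cayley graph of $\s_t$ becomes an expander.

\begin{lemma}\label{Lem:expander}
Let $t_*:=(1+2\delta)\,n\max\{\log\trel(\s_0),0\}+2w$. With probability $1-o(1)$, we have $\|M_t\|_0\le n^{-\delta/2}$ for all $t\in[t_*,n^2]$.
\end{lemma}

\begin{proof}
We work on the intersection of $\Gc$ with the event of Lemma \ref{Lem:spread}. Put $u:=w/n$ and $\ell_a:=e^{(1-\delta)au}$. We claim that there is an absolute constant $C_0$ such that, with $q:=\Lambda^{-C_0}$,
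\begin{equation}\label{Eq:induction}
\Delta_{aw}\succeq q\,\psi_{\ell_a}(\Delta_0)\qquad\text{for all integers }0\le a\le n^2/w .
\end{equation}
This is clear for $a=0$. Assume it for $a$, and write $t:=(a+1)w$ and $\ell:=\ell_{a+1}$.

The function $\psi_{e^u}$ is operator monotone and is at most $f_u$. Since $q=n^{-o(1)}$, we have $qe^u\ge e^{(1-\delta)u}\ge1$. Therefore
\[ \psi_{e^u}(q\psi_{\ell_a}(x))=\frac{qe^u\ell_ax}{1+\ell_ax+qe^u\ell_ax}\ge\frac12\psi_{qe^u\ell_a}(x)\ge\frac12\psi_\ell(x). \]
By \eqref{Eq:window}, it follows that $\Delta_t\succeq L^{-3}\psi_\ell(\Delta_0)-n^{-1/3}$, so Lemma \ref{Lem:remove} applies. If $\ell\ge n$, it gives \eqref{Eq:induction} for $a+1$ directly.

If $\ell<n$, then $t\le2nL$, and we must bound $B$. Fix $v$ and $x>0$, and put $y:=x/Q$. In case (ii) of Lemma \ref{Lem:spread}, the identity \eqref{Eq:energy} gives
\[ \ip{\Delta_tv}{v}\ge\frac{x^2}{2Q^3}\cdot\frac{\ell Z_0(x)}n .\]
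In case (i), let $\xi$ be the Gaussian vector of $v$ at scale $y$. Then $\ip{\Delta_s\xi}{\xi}\ge\delta/12$ for some $s\le t$. We have $f_r(z)\ge z/2$ for $r\ge0$ and $z\in[0,2]$. Applying \eqref{Eq:window} on at most $61$ consecutive windows, we get
\[ \ip{\Delta_t\xi}{\xi}\ge(2L^2)^{-61}\frac{\delta}{12}-61n^{-1/3}\ge L^{-123}. \]
By \eqref{Eq:gauss}, $\ip{\Delta_tv}{v}\ge x^2/(2Q^2L^{123})$. In both cases we conclude that $B\le\Lambda^C\ip{\Delta_tv}{v}$. The constant does not depend on $q$ or $a$, so \eqref{Eq:induction} follows for a suitable $C_0$.

Now take the least $a$ with $\ell_a\ge\trel(\s_0)$. Then $aw+w\le t_*$, which is less than $n^2$ by \eqref{Eq:trel}. Moreover $\psi_{\ell_a}(\Delta_0)\succeq\frac12$ on functions of mean zero. Hence $\lambda(\s_{aw})\ge q/2\ge n^{-\delta/4}$, and Lemma \ref{Lem:persist} finishes the proof.
\end{proof}

\subsection{The sampling period}

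Each $\s_t(i)$ is the value of a word in the letters $\s_0(j)^{\pm1}$, which we never reduce. The word at site $i$ begins with the letter $i$.

We shall twice meet the chain $(a_t)$ that starts at $1$ and increases from $a$ to $a+1$ with probability $a(n-a)/(n(n-1))$. While $a\le n/2$, a step multiplies the conditional mean of $1/a_t$ by at most $1-1/(4n)$. Hence
\begin{equation}\label{Eq:birth}
\Pr(a_t<m)\le m\,e^{-t/(4n)}\qquad\text{for }m\le n/2 .
\end{equation}

\begin{lemma}\label{Lem:sample}
Suppose that $\|M_0\|_0\le\frac12$, and let $A$ be a set of $k=n^{o(1)}$ sites. Then the law of $(\s_w(i))_{i\in A}$ is within $o(1)$ of uniform in total variation.
\end{lemma}

\begin{proof}
The $k$ words have expected total length $k(1+1/n)^w\le kn^\delta$. So their total length is at most $n^{2\delta}$ with probability $1-o(1)$.

Expose the steps in reverse order, keeping track of the set of sites on which the $k$ words depend. A letter can be repeated only if some step has both its target and its partner in this set. The probability that this happens while the set has size at most $n^{2\delta}$ is at most $wn^{4\delta}/(n(n-1))=o(1)$. For a single word, the size of the set evolves like $(a_t)$. By \eqref{Eq:birth}, with probability $1-o(1)$ each word has more than $4\Lambda+1$ letters.

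Condition on these three events, and on the lengths and signs of the words. By symmetry, the letters other than the $k$ initial ones form a uniformly random sequence of distinct sites outside $A$. Replacing them by independent uniform sites changes the law by at most $n^{4\delta-1}$ in total variation. After this replacement the $k$ values are independent.

The Fourier transform of the law of each value is a unitary operator times at least $4\Lambda$ factors $M_0$ or $M_0^*$. So this law is within $|G|^{1/2}2^{-4\Lambda}\le n^{-2}$ of uniform. Summing over $A$ gives the result.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{Thm:main} (\ref{Eq:UB})]
Take $\delta:=\min\{\e/10,1/30\}$. Every $t$ as in \eqref{Eq:UB} satisfies $t-w\ge t_*$. If $t\le n^2$, apply Lemma \ref{Lem:expander} at time $t-w$, followed by Lemma \ref{Lem:sample}. By \eqref{Eq:trel}, the time $n^2$ is admissible for every starting configuration. The case $t>n^2$ then follows from the Markov property at time $t-n^2$.
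\end{proof}

\section{Proofs for the doubling period}\label{Sec:doubling}

\subsection{The mean-field equation}

Consider the equation
\begin{equation}\label{Eq:ODE}
M'(u)=-M(u)\Delta(u),\qquad\Delta(u):=I-\frac{M(u)+M(u)^*}2 .
\end{equation}
It is the Fourier transform of $\nu'=\nu*\bar\nu-\nu$, where $\bar\nu(g):=(\nu(g)+\nu(g^{-1}))/2$. So if $M(0)$ is a convex combination of the operators $\rho(g)$, then so is $M(u)$ for all $u\ge0$. We consider only such solutions.

\begin{lemma}\label{Lem:ODE}
For all $u\ge0$, we have $\Delta(u)\succeq(1+2u)^{-2}f_u(\Delta(0))$. If $\Delta(0)\succeq\gamma$ on functions of mean zero, with $0<\gamma\le1$, then the same holds for $\Delta(u)$, and
\[ \|M(u)\|_0\le\frac1{1+(e^u-1)\gamma}. \]
\end{lemma}

\begin{proof}
Write $M=I-\Delta+{\rm i}H$ with $H$ self-adjoint. Then \eqref{Eq:ODE} gives
\[ \Delta'=\Delta-\Delta^2+\tfrac{\rm i}2(H\Delta-\Delta H). \]
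Let $U$ be the unitary solution of $U'=\frac{\rm i}2HU$ with $U(0)=I$. Then $U^*\Delta U$ solves $X'=X-X^2$, and therefore
\begin{equation}\label{Eq:conj}
\Delta(u)=U(u)f_u(\Delta(0))U(u)^* .
\end{equation}

It remains to see that $U$ hardly moves vectors of low energy. Since $\sin^2\theta\le2(1-\cos\theta)$, convexity gives $\|Hz\|^2\le2\ip{\Delta z}{z}$ for every vector $z$. Also $f_r\le2f_u$ on $[0,2]$ when $r\le u$. Given $v$, put $z:=U(u)^*v$ and
\[ E:=\ip{\Delta(u)v}{v}=\ip{f_u(\Delta(0))z}{z}. \]
By \eqref{Eq:conj},
\[ \|v-z\|\le\frac12\int_0^u\|H(r)U(r)z\|\,dr\le\frac12\int_0^u\sqrt{2\ip{f_r(\Delta(0))z}{z}}\,dr\le u\sqrt E .\]
As $f_u\le2$ on $[0,2]$, the triangle inequality yields
\[ \ip{f_u(\Delta(0))v}{v}^{1/2}\le\sqrt E+\sqrt2\,\|v-z\|\le(1+2u)\sqrt E .\]
This is the first assertion.

The operators $U(u)$ preserve the functions of mean zero, so on that space $\Delta(u)\succeq f_u(\gamma)\ge\gamma$. Finally, $(M^*v)'=-\Delta M^*v$ gives
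\[ \|M(u)\|_0\le\exp\Big(-\int_0^uf_r(\gamma)\,dr\Big)=\frac1{1+(e^u-1)\gamma}. \qedhere\]
\end{proof}

\subsection{One window: Proof of Lemma \ref{Lem:window}}

We use the matrix Azuma inequality \cite[Theorem 7.1]{Tropp}. It states that self-adjoint $d\times d$ martingale differences $X_1,\dots,X_r$ of norm at most $b$ satisfy
\[ \Pr\Big(\Big\|\sum_{l\le r}X_l\Big\|\ge z\Big)\le2d\exp\Big(-\frac{z^2}{8rb^2}\Big). \]

\begin{proof}[Proof of Lemma \ref{Lem:window}]
In operator norm, we have $\|M_{t+1}-M_t\|\le2/n$ and
\[ \E[M_{t+1}-M_t\mid\s_0,\dots,\s_t]=-\frac1nM_t\Delta_t+O(n^{-2}). \]
Apply the Azuma inequality, with $d=|G|$ and $b=4/n$, to the real and imaginary parts of the martingale differences. Let $\Gc$ be the event that their sum over every interval of length at most $nL/30$ in $[0,n^2]$ has norm at most $n^{-0.45}$. Then
\[ \Pr(\Gc^{\sf c})\le Cn^4|G|\exp(-cn^{0.1}/L)\le\exp(-n^{1/20}). \]

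Let $M(\cdot)$ solve \eqref{Eq:ODE} with $M(0)=M_s$. The right side of \eqref{Eq:ODE} is $3$-Lipschitz on the set of contractions. So on $\Gc$, the discrete Gronwall inequality gives
\[ \|M_t-M(u)\|\le(n^{-0.45}+CL/n)\,e^{3u}\le n^{-1/3} \]
for $u=(t-s)/n\le L/30$. Since $1+2u\le L$, all the claims follow from Lemma \ref{Lem:ODE}.
\end{proof}

\subsection{Removing the error: Proof of Lemma \ref{Lem:remove}}

\begin{proof}[Proof of Lemma \ref{Lem:remove}]
Let $(W_r)_{r\ge0}$ be the continuous-time walk driven by $\s_0$ and started at $1$, so that $\E\rho(W_r)=e^{-r\Delta_0}$. Let $V:=\max_{r\le\ell}|W_r|$, and let $J$ be the largest length of a jump made by time $\ell$. Since
\begin{equation}\label{Eq:psi}
\psi_\ell(x)\le1-e^{-\ell x}\le2\psi_\ell(x),
\end{equation}
we have $\ip{\psi_\ell(\Delta_0)v}{v}\le\frac12\E|W_\ell|^2\le\frac12\E V^2$.

We first repeat the argument of Hoffmann-J{\o}rgensen. Suppose that $J\le a$ and $V>3a$. At the first time $\tau$ with $|W_\tau|>a$, we have $|W_\tau|\le2a$, so some later increment $W_\tau^{-1}W_r$ has length greater than $a$. The strong Markov property gives
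\[ \Pr(V>3a)\le\Pr(V>a)^2+\Pr(J>a). \]
Put $a_0:=\inf\{a\ge0:\Pr(V>a)\le\frac1{18}\}$. Multiplying by $18a$ and integrating, we get $\E V^2\le9a_0^2+\frac12\E V^2+9\E J^2$. Hence
\begin{equation}\label{Eq:HJ}
\ip{\psi_\ell(\Delta_0)v}{v}\le9a_0^2+9\E J^2 .
\end{equation}

Next we bound $a_0$, which we may assume to be positive. Put $y:=a_0/4$ and $p:=\max_{r\le\ell}\Pr(|W_r|>y)$. Stopping the walk when its length first exceeds $2y$ shows that
\[ \Pr(V>2y)(1-p)\le\Pr(|W_\ell|>y)\le p .\]
As $\Pr(V>2y)>\frac1{18}$, we have $p\ge\frac1{19}$. Let $r$ attain the maximum, and let $\xi$ be the Gaussian vector of $v$ at scale $y$. By \eqref{Eq:psi},
\[ 2\ip{\psi_\ell(\Delta_0)\xi}{\xi}\ge\ip{(I-e^{-r\Delta_0})\xi}{\xi}=\E\big(1-e^{-|W_r|^2/y^2}\big)\ge\frac1{31}. \]
The hypothesis of the lemma holds in the representation containing the unit vector $\xi$. It gives
\[ \ip{\Delta_t\xi}{\xi}\ge\frac1{62L^3}-n^{-1/3}\ge\frac1{100L^3}. \]
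By \eqref{Eq:gauss}, we conclude that $a_0^2\le CL^3\ip{\Delta_tv}{v}$.

It remains to bound $\E J^2$. We have
\[ \Pr(J>x)\le\min\{1,\ell Z_0(x)/n\}\le\min\{1,B/x^2\}. \]
The middle expression is either zero or at least $1/n$, so it vanishes for $x^2>nB$. Integrating gives $\E J^2\le(1+L)B$, and the first assertion follows from \eqref{Eq:HJ}.

Finally, let $\ell\ge n$ and $x_*:=\max_i|\s_0(i)|$. With probability at least $1-1/e$, the walk makes a jump of length $x_*$ by time $\ell$, and then $V\ge x_*/2$. Thus $a_0\ge x_*/2$, and so $\E J^2\le4a_0^2$.
\end{proof}

\section{Spreading of long elements: Proof of Lemma \ref{Lem:spread}}\label{Sec:spreading}

For $g_1,\dots,g_d\in G$, let $K:=\{g_1^{e_1}\cdots g_d^{e_d}:e_1,\dots,e_d\in\{0,1\}\}$. If $g\notin K^{-1}K$, then $K$ and $Kg$ are disjoint, so appending $g$ to the list doubles $|K|$. This is the observation of \cite{BS}, and it has the following consequence.

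Every set $Y\subseteq G$ contains elements $g_1,\dots,g_d$ with $d\le\log_2|G|$ and $Y\subseteq K^{-1}K$. We call them a \emph{base} of $Y$. Each element of $K^{-1}K$ is a product of at most $3\Lambda$ base elements and their inverses. Let $\Bc$ be the family of all sets $K^{-1}K$ with $d\le\log_2|G|$. These sets are symmetric and contain $1$, and $|\Bc|\le e^{2\Lambda^2}$.

Put $m:=\lceil\Lambda^3\rceil$ and $t_1:=\lceil32n\log\Lambda\rceil$, and note that $t_1\le w$. We first produce $m$ long elements from one. After that, the growth is concentrated enough for a union bound over $\Bc$.

\begin{lemma}\label{Lem:one}
Let $Q_1:=6\Lambda^{102}$. With probability $1-o(1)$, for every length function and every $x>0$ with $Z_0(x)\ge1$, there is $r\in\{0,t_1\}$ with $Z_r(x/Q_1)\ge m$.
\end{lemma}

\begin{proof}
Choose sites carrying a base of the set of values of $\s_0$. Remove them, and repeat with the remaining sites, $m$ times in all. Call the removed sites \emph{critical}, and let $\Cc$ be the set of them. Then $|\Cc|\le4\Lambda^4$. If a non-critical site has initial length greater than $3\Lambda y$, then each of the $m$ bases has an element of length greater than $y$, and so $Z_0(y)\ge m$.

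Let $l_t(i)$ be the number of letters in the word at site $i$, and let $D_t$ be the set of sites whose word contains a critical letter. A step increases $\sum_il_t(i)^2$ by at most $l_t(i)^2+2l_t(j)^2$, where $i$ is the target and $j$ is the partner. So $\E\sum_il_t(i)^2\le ne^{3t/n}$. The law of the steps is invariant under relabeling the sites. Counting occurrences of critical letters therefore gives
\[ \E\sum_{i\in D_{t_1}}l_{t_1}(i)\le\frac{|\Cc|}n\,\E\sum_il_{t_1}(i)^2\le8\Lambda^{100}. \]
Put $R:=\Lambda^{101}$. With probability $1-o(1)$, the following three events occur.
\begin{itemize}
\item The words at the sites of $D_{t_1}$ have total length at most $R$. This follows from Markov's inequality.
\item No step before time $t_1$ has both its target and its partner in the current set $D_t$. Indeed, the probability that this happens while $|D_t|\le R$ is at most $t_1R^2/(n(n-1))=o(1)$. So each word has at most one occurrence of a critical letter.
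\item Each critical letter occurs in at least $m$ words at time $t_1$. By \eqref{Eq:birth}, this fails with probability at most $|\Cc|me^{-t_1/(4n)}\le8/\Lambda$.
\end{itemize}

Suppose that these events occur and that $Z_0(x/Q_1)<m$. Then all non-critical sites have initial length at most $3\Lambda x/Q_1=x/(2R)$. So a site with initial length greater than $x$ is critical. Its letter occurs in at least $m$ words at time $t_1$. In each of them it occurs once, along with fewer than $R$ non-critical letters. Hence $Z_{t_1}(x/2)\ge m$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:spread}]
Put $\eta:=\delta/7$ and $D:=2+\lceil2L/\eta\rceil$. Fix $F\in\Bc$, and let $|g|_F\in[0,\infty]$ be the word length with respect to $F$. Define
\[ \varphi(g):=\begin{cases}(1-\eta)^{\max\{D-|g|_F,\,0\}}&\text{if }g\notin F,\\0&\text{if }g\in F,\end{cases}
\qquad Y_t:=\sum_i\varphi(\s_t(i)). \]
Then $\varphi(g^{-1})=\varphi(g)$. For $h\in F$, both $\varphi(gh)$ and $\varphi(hg)$ are at least $(1-\eta)\varphi(g)-n^{-2}$.

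It follows that a step with target $i$ and partner $j$ changes $Y_t$ by at least $\zeta-n^{-2}$, where
\[ \zeta:=\begin{cases}(1-\eta)\varphi(\s_t(j))&\text{if }\s_t(i)\in F,\\-\eta\varphi(\s_t(i))&\text{if }\s_t(i)\notin F,\ \s_t(j)\in F,\\-\varphi(\s_t(i))&\text{otherwise.}\end{cases} \]
Call $\s_t$ \emph{confined} if fewer than $\eta n$ of its values lie outside $F$. Conditionally on a confined $\s_t$,
\[ |\zeta|\le1,\qquad\E\zeta\ge\big((1-\eta)^2-2\eta\big)\frac{Y_t}n\ge(1-4\eta)\frac{Y_t}n,\qquad\E\zeta^2\le\frac{2Y_t}n .\]
Put $b:=1+(1-6\eta)/n$. Using $e^{-z}\le1-z+z^2$ for $|z|\le1$, we get for $0\le\theta\le\eta$
\[ \E\big[e^{-\theta Y_{t+1}}\mid\s_t\big]\le\exp(-\theta bY_t+n^{-2}). \]
So for $r\in\{0,t_1\}$, the process
\[ \exp\big(-\eta b^{-(t-r)}Y_t-(t-r)n^{-2}\big),\qquad t\ge r, \]
set to zero after the first unconfined time, is a supermartingale. Given $\s_r$ with $Y_r\ge m$, and given $t\le n^2$, the probability that $\s_r,\dots,\s_t$ are all confined and $Y_t<b^{t-r}Y_r/2$ is thus at most $e^{1-\eta m/2}$. Since $m\ge\Lambda^3$, with probability $1-o(1)$ this happens for no $F\in\Bc$, no $r\in\{0,t_1\}$ and no $t\le n^2$.

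Assume this, together with the event of Lemma \ref{Lem:one}. Take a length function and $x>0$. We may suppose that $Z_0(x)\ge1$. Then there is $r\in\{0,t_1\}$ with
\[ Z_r(x/Q_1)\ge\max\{m,Z_0(x)\}. \]
Let $y:=x/(3\Lambda DQ_1)$, so that $y\ge x/Q$. Let $F\in\Bc$ be given by a base of $\{g:|g|\le y\}$. Elements outside $F$ have length greater than $y$, and elements of $F$ have length at most $3\Lambda y$. In particular $\varphi(g)=1$ whenever $|g|>x/Q_1$, so $Y_r\ge\max\{m,Z_0(x)\}$.

If some $\s_s$ with $r\le s\le t$ is not confined, then (i) holds. Otherwise
\[ Z_t(y)\ge Y_t\ge\tfrac12b^{t-t_1}Z_0(x)\ge e^{(1-\delta)t/n}Z_0(x)/Q ,\]
which gives (ii).
\end{proof}

\section{The whole configuration}\label{Sec:whole}

The upper bound in Theorem \ref{Thm:whole} will follow from Lemma \ref{Lem:expander} and the next lemma.

\begin{lemma}\label{Lem:whole}
If $\lambda(\s_0)\ge\frac12$, then for $t\ge CnR_n$ the law of $\s_t$ is within $o(1)$ of the uniform measure on $G^n$ in total variation.
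\end{lemma}

We write $D(\cdot)$ for relative entropy with respect to the uniform measure, and $D(\,\cdot\mid\cdot\,)$ for its conditional version. Put
\[ \theta:=\frac{L}{100\Lambda}. \]

\subsection{Two entropy estimates}

\begin{lemma}\label{Lem:contract}
Let $\kappa$ be a symmetric probability measure on $G$ whose convolution operator $P$ satisfies $\|P\|_0\le n^{-1/70}$. Then $D(\mu*\kappa)\le(1-\theta)D(\mu)$ for every probability measure $\mu$ on $G$.
\end{lemma}

\begin{proof}
Here norms and means refer to the uniform probability measure on $G$. The operator $P-\E$ has norm at most $n^{-1/70}$ from $L^2$ to $L^2$, and at most $2|G|^{1/2}$ from $L^2$ to $L^\infty$. By the Riesz--Thorin theorem, its norm from $L^2$ to $L^p$ is at most $\frac12$ for $p:=2/(1-\theta)$. The inequality
\[ \|h\|_p^2\le|\E h|^2+(p-1)\|h-\E h\|_p^2\qquad(p\ge2), \]
for which see \cite{RX}, then shows that $P$ is a contraction from $L^2$ to $L^p$.

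We pass to entropy as in \cite{AG}. Let $f$ be the density of $\mu$, let $h:=Pf$, and let $\phi:=\frac p2P\log h$. By Jensen's inequality, $\E e^\phi\le\|P\sqrt h\|_p^p\le1$. The variational formula for entropy gives
\[ \tfrac p2D(\mu*\kappa)=\E[f\phi]\le D(\mu). \qedhere\]
\end{proof}

\begin{lemma}\label{Lem:product}
Let $X$ and $Y$ be random elements of $G$ with mutual information $I$. Then
\[ D(XY^{\pm1})\le\tfrac98\sqrt{2D(Y)}\,D(X)+C\Lambda I .\]
\end{lemma}

\begin{proof}
Let $X'$ and $Y'$ be independent with the laws of $X$ and $Y$. A Markov kernel contracts relative entropy by at least its Dobrushin coefficient, that is, by the factor given by the largest total variation distance between two of its rows \cite{Cohen}. For multiplication by $Y'^{\pm1}$, this factor is at most $\sqrt{2D(Y)}$ by Pinsker's inequality. So $D(X'Y'^{\pm1})\le\sqrt{2D(Y)}D(X)$.

Let $f$ and $f'$ be the densities of $XY^{\pm1}$ and $X'Y'^{\pm1}$. Their squared Hellinger distance is bounded by their relative entropy, so $\|\sqrt f-\sqrt{f'}\|_2^2\le I$ by data processing. The function $z\mapsto(z^2\log z^2-z^2+1)^{1/2}$ is $C\sqrt\Lambda$-Lipschitz on $[0,|G|^{1/2}]$. The triangle inequality in $L^2$ then gives
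\[ D(XY^{\pm1})^{1/2}\le D(X'Y'^{\pm1})^{1/2}+C\sqrt{\Lambda I}. \]
Squaring proves the lemma.
\end{proof}

\subsection{Decay of entropy: Proof of Lemma \ref{Lem:whole}}

\begin{proof}[Proof of Lemma \ref{Lem:whole}]
Let $K_t(a)$ be the average of $D(\s_t|_A)$ over all sets $A$ of $a$ sites, and let $h_t(a):=K_t(a+1)-K_t(a)$. Thus $h_t(a)$ is the average of $D(\s_t(i)\mid\s_t|_A)$ over $|A|=a$ and $i\notin A$. It is non-negative and non-decreasing in $a$. The difference $h_t(a+1)-h_t(a)$ is the average conditional mutual information of two sites outside $A$. We write $\omega$ for any error of size $O(\exp(-n^{1/30}))$. All times considered below are at most $n^2$.

\emph{Step 1: a first reduction.} Apply Lemma \ref{Lem:persist} with $\delta=1/30$. After $nL/30$ steps, and except with probability $\exp(-n^{1/20})$, the symmetrized empirical measure of any $n-1$ sites satisfies the hypothesis of Lemma \ref{Lem:contract}. Given the target $i$ and the values at the other sites, a step convolves the conditional law of $\s_t(i)$ with such a measure. By convexity of entropy,
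\begin{equation}\label{Eq:inside}
K_{t+1}(n)\le K_t(n)-\theta h_t(n-1)+\omega .
\end{equation}
We have $h_t(n-1)\ge K_t(n)/n$ and $K_t(n)\le n\Lambda$. So after a further $\lceil4(n/\theta)\log\Lambda\rceil$ steps, $K_t(n)\le2n/\Lambda^3$.

Let $f$ be the density of $\s_t$ at this time. Since $\E\max\{\log f(\s_t),0\}\le K_t(n)+1$, we have $f(\s_t)\le e^{n/\Lambda^2}$ with probability $1-O(1/\Lambda)$. We condition on this event from now on, which changes all later laws by $o(1)$ in total variation. The conditioned law is at most twice the original one, so \eqref{Eq:inside} still holds. Its density is at most $2e^{n/\Lambda^2}$ at all later times.

\emph{Step 2: partners outside a set.} Put $\gamma:=\sqrt\theta\le\frac1{10}$ and $m:=\lfloor\gamma n\rfloor$. Let $n-3m\le a<n-2m$, and let $A$ be a set of $a$ sites.

Except with probability $e^{-n/\Lambda^2}$, the marginal density at $\s_t|_A$ is at least $e^{-n/\Lambda^2}$. For such a value of $\s_t|_A$, the conditional law of the remaining sites has relative entropy at most $3n/\Lambda^2$. By superadditivity, the relative entropies of the conditional laws of the individual remaining sites have sum at most $3n/\Lambda^2$, which is $o(m)$. We apply Lemma \ref{Lem:product} conditionally on $\s_t|_A$, and average over $A$, the sign, and distinct $i,j\notin A$. The average of $D(\s_t(i)\s_t(j)^{\pm1}\mid\s_t|_A)$ is then at most
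\[ \tfrac12h_t(a)+C\Lambda\big(h_t(a+1)-h_t(a)\big)+\omega .\]

Now consider the effect of a given step on the relative entropy of a set of $a+1$ sites. It is unchanged if the target is outside the set, and also if the target and the partner are both inside. The remaining case has probability
\[ p_a:=\frac{(a+1)(n-a-1)}{n(n-1)}\in\Big[\frac mn,\frac{4m}n\Big]. \]
By convexity,
\[ K_{t+1}(a+1)\le K_t(a+1)-\tfrac12p_ah_t(a)+C\Lambda p_a\big(h_t(a+1)-h_t(a)\big)+\omega .\]
Let $J_t$ be the average of $K_t(a+1)$ over the $m$ values of $a$. We have $h_t(a)\ge K_t(a+1)/n$. The differences $h_t(a+1)-h_t(a)$ sum to at most $h_t(n-2m)\le K_t(n)/(2m)$. Therefore
\begin{equation}\label{Eq:outside}
J_{t+1}\le J_t-\frac{\gamma}{5n}J_t+\frac{C\Lambda}{\gamma n^2}K_t(n)+\omega .
\end{equation}

\emph{Step 3: conclusion.} We have $K_t(n-3m)\le J_t\le K_t(n)$, and hence $h_t(n-1)\ge(K_t(n)-J_t)/(3m)$. So \eqref{Eq:inside} gives
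\[ K_{t+1}(n)\le K_t(n)-\frac\gamma{3n}\big(K_t(n)-J_t\big)+\omega .\]
Note that $\Lambda/(\gamma^2n)\to0$. Adding four times \eqref{Eq:outside}, we find that $\Phi_t:=K_t(n)+4J_t$ satisfies
\[ \Phi_{t+1}\le\Big(1-\frac\gamma{10n}\Big)\Phi_t+\omega .\]
Initially $\Phi_t\le5n^2$. After $\lceil40nL/\gamma\rceil=O(n\sqrt{\Lambda L})$ more steps, $K_t(n)=o(1)$.

The total number of steps used is $O(nR_n)$. Pinsker's inequality gives the claim at this time, and the distance to the uniform measure does not increase afterwards.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{Thm:whole}]
Take $\delta:=\min\{\e/2,1/30\}$. By Lemma \ref{Lem:expander}, the spectral gap at time $\lceil t_*\rceil$ is at least $\frac12$ with probability $1-o(1)$. Apply Lemma \ref{Lem:whole} from that time, noting that $R_n\ge L$. The law of $\s_t$ is then within $o(1)$ of the uniform measure on $G^n$. As this law is supported on $\Sc$, the measure $\pi$ is also within $o(1)$ of the uniform measure on $G^n$. Hence $d_\s(t)\to0$.
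\end{proof}

\section{Proof of Theorem \ref{Thm:main} (\ref{Eq:LB})}\label{Sec:LB}

For the lower bound we follow a single vector. Its energy alone need not grow at the right rate, because the empirical measure need not be symmetric. A correction term repairs this.

\begin{lemma}\label{Lem:growth}
For every $v\in\ell^2(G)$ and $t\ge0$,
\[ \E\ip{\Delta_tv}{v}\le2\exp\Big(\Big(1+\frac6n\Big)\frac tn\Big)\ip{\Delta_0v}{v}. \]
\end{lemma}

\begin{proof}
Put $b(g):=\rho(g)v-v$. Dropping the time index, define
\[ A:=\frac1n\sum_i\|b(\s(i))\|^2=2\ip{\Delta v}{v},\qquad z:=\frac1n\sum_ib(\s(i)),\qquad\Psi:=A+\|z\|^2 .\]
Then $\|z\|^2\le A$, so $A\le\Psi\le2A$.

Suppose first that the target $i$ and the partner $j$ are independent, so that they may coincide. Write $g:=\s(i)$ and $h:=\s(j)^{\pm1}$. We have
\[ \|b(gh)\|^2=\|b(g)\|^2+\|b(h)\|^2-2\Re\ip{b(h)}{b(g^{-1})}, \]
while $\E b(h)=-\Delta v$ and $\E b(g^{-1})=-2\Delta v-z$. So the expected increment of $A$, multiplied by $n$, equals
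\[ A-4\|\Delta v\|^2-2\Re\ip{\Delta v}{z}. \]
The increment of $z$ is $\rho(g)b(h)/n$, which has mean $-M\Delta v/n$. So the expected increment of $\|z\|^2$, multiplied by $n$, is at most $2\|z\|\|\Delta v\|+A/n$. The sum of the two contributions is at most
\[ A-4\|\Delta v\|^2+4\|z\|\|\Delta v\|+\frac An\le\Psi+\frac An .\]

On the event $i=j$, the increment of $\Psi$ multiplied by $n$ is at least $-\|b(g)\|^2-2\|z\|\|b(g)\|$, whose average is at least $-3A$. Removing this event, we obtain for the actual chain
\[ n\,\E[\Psi_{t+1}-\Psi_t\mid\s_t]\le\frac{n\Psi_t+4A_t}{n-1}\le\Big(1+\frac6n\Big)\Psi_t .\]
The lemma follows by iteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:main} (\ref{Eq:LB})]
Let $v$ be a unit eigenvector of $\Delta_0$ with mean zero and eigenvalue $\lambda(\s)$. For $t\le n\log\trel(\s)-\beta n$, Lemma \ref{Lem:growth} and \eqref{Eq:trel} give $\E\ip{\Delta_tv}{v}\le\frac52e^{-\beta}$. Consider the statistic
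\[ X(g_1,\dots,g_k):=\frac1k\sum_{a=1}^k\Re\ip{\rho(g_a)v}{v}\in[-1,1]. \]
Under the uniform measure on $G^k$, it has mean zero and variance at most $1/k$. Under the law of the $k$ outputs, $\E(1-X)\le\frac52e^{-\beta}$. Comparing the two means gives the second bound in \eqref{Eq:LB}. The event $\{X>\frac12\}$ has probability at most $4/k$ under the first law and at least $1-5e^{-\beta}$ under the second, which gives the first bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:cutoff} and of the cutoff in Theorem \ref{Thm:whole}]
Choose a generating set $S$ whose Cayley graph has diameter $\diam(G)$. Removing redundant generators does not decrease the diameter, so we may assume that $|S|\le\log_2|G|$. Let $\s$ consist of the elements of $S$, padded with copies of the identity.

The inequality of Alon and Milman \cite{AM} bounds the diameter of a connected graph with $N$ vertices, degrees at most $d$ and combinatorial Laplacian gap $\lambda_1$ by $C\sqrt{d/\lambda_1}\log N$. For our Cayley graph, $d\le2|S|$ and $\lambda_1\ge n\lambda(\s)$. Hence
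\[ \trel(\s)\ge c\,n\diam(G)^2/\Lambda^3 .\]
Together with \eqref{Eq:trel}, this shows that
\[ \max_{\s\in\Sc}\,n\log\trel(\s)=T+O(n\log\Lambda)=(1+o(1))\,T .\]
Since $T\ge nL$, Corollary \ref{Cor:cutoff} now follows from Theorem \ref{Thm:main}.

Finally, suppose that $\log\diam(G)/R_n\to\infty$. Then $T\sim2n\log\diam(G)$ and $nR_n=o(T)$, so $\max_\s d_\s(t)\to0$ for $t\ge(1+\e)T$. We saw that $\pi$ is within $o(1)$ of the uniform measure on $G^n$. So \eqref{Eq:LB} with $k=n$ gives $\max_\s d_\s(t)\to1$ for $t\le(1-\e)T$. If $|G|=n^{\omega(1)}$, then $R_n=o(\log|G|)$, which proves the last assertion of Theorem \ref{Thm:whole}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AG} R. Ahlswede and P. G\'acs, \emph{Spreading of sets in product spaces and hypercontraction of the Markov operator}, Ann. Probab. 4 (1976).

\bibitem{AM} N. Alon and V. D. Milman, \emph{$\lambda_1$, isoperimetric inequalities for graphs, and superconcentrators}, J. Combin. Theory Ser. B 38 (1985).

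\bibitem{BP} L. Babai and I. Pak, \emph{Strong bias of group generators: an obstacle to the ``product replacement algorithm''}, J. Algorithms 50 (2004).

\bibitem{BS} L. Babai and E. Szemer\'edi, \emph{On the complexity of matrix group problems I}, Proc. FOCS (1984).

\bibitem{BH} A. Ben-Hamou, \emph{Mixing time of a matrix random walk generated by elementary transvections}, arXiv:2503.08185.

\bibitem{BHO} A. Ben-Hamou and S. Overgaard, \emph{Mixing time of the transvection walk on ${\rm SL}_n(\Z_p)$}, arXiv:2610.25449.

\bibitem{BHP} A. Ben-Hamou and Y. Peres, \emph{Cutoff for a stratified random walk on the hypercube}, Electron. Commun. Probab. 23 (2018).

\bibitem{BJN} M. Braverman, A. Jain and S. Newman, \emph{Optimal marginal mixing for transvection-based trapdoored matrices over large fields}, arXiv:2611.05573.

\bibitem{Celler} F. Celler, C. R. Leedham-Green, S. H. Murray, A. C. Niemeyer and E. A. O'Brien, \emph{Generating random elements of a finite group}, Comm. Algebra 23 (1995).

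\bibitem{Cohen} J. E. Cohen, Y. Iwasa, Gh. Rautu, M. B. Ruskai, E. Seneta and Gh. Zbaganu, \emph{Relative entropy under mappings by stochastic matrices}, Linear Algebra Appl. 179 (1993).

\bibitem{Cooperman} G. Cooperman, \emph{Towards a practical, theoretically sound algorithm for random generation in finite groups}, arXiv:math/0205203.

\bibitem{DSC} P. Diaconis and L. Saloff-Coste, \emph{Walks on generating sets of groups}, Invent. Math. 134 (1998).

\bibitem{Dixon} J. D. Dixon, \emph{Generating random elements in finite groups}, Electron. J. Combin. 15 (2008), R94.

\bibitem{HS} H. A. Helfgott and \'A. Seress, \emph{On the diameter of permutation groups}, Ann. of Math. 179 (2014).

\bibitem{HJ} J. Hoffmann-J{\o}rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Math. 52 (1974).

\bibitem{KKN} M. Kaluba, D. Kielak and P. W. Nowak, \emph{On property (T) for ${\rm Aut}(F_n)$ and ${\rm SL}_n(\Z)$}, Ann. of Math. 193 (2021).

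\bibitem{LG} C. R. Leedham-Green, \emph{On a variant of the product replacement algorithm}, Glasgow Math. J. (2024).

\bibitem{LP} A. Lubotzky and I. Pak, \emph{The product replacement algorithm and Kazhdan's property (T)}, J. Amer. Math. Soc. 14 (2001).

\bibitem{Pak} I. Pak, \emph{The product replacement algorithm is polynomial}, Proc. FOCS (2000).

\bibitem{PTZ} Y. Peres, R. Tanaka and A. Zhai, \emph{Cutoff for product replacement on finite groups}, arXiv:1805.05025.

\bibitem{PS} N. Pillai and A. Smith, \emph{Mixing on $k$ columns of the transvection walk}, arXiv:2605.27212.

\bibitem{RT} P. Raghavendra and N. Tan, \emph{Approximating CSPs with global cardinality constraints using SDP hierarchies}, Proc. SODA (2012).

\bibitem{RX} \'E. Ricard and Q. Xu, \emph{A noncommutative martingale convexity inequality}, Ann. Probab. 44 (2016).

\bibitem{Tropp} J. A. Tropp, \emph{User-friendly tail bounds for sums of random matrices}, Found. Comput. Math. 12 (2012).

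\end{thebibliography}

\end{document}
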